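# A short proof of the Łuczak–Pyber theorem for finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman and Guralnick proved that almost no element of a finite classical group of large dimension lies in a proper irreducible subgroup. We give a short proof that treats all classical groups and all fields at once. Every probability estimate is proved here, from Witt's lemma and Chebyshev's inequality. We also give a short proof of a sharper form of their bound for characteristic polynomials in $GL(n,q)$.

## 1. Introduction

Let $F$ be a finite field of order $Q$ and characteristic $p$. A *classical space* is an $F$-space $V$ of dimension $n$ equipped with one of the following:

- the zero form;
- a nondegenerate Hermitian or alternating form;
- a quadratic form with nondegenerate polar form.

Let $I=I(V)$ be the isometry group and $\Omega=\Omega(V)$ its derived subgroup. Thus $I$ is $GL$, $GU$, $Sp$ or $O$. Odd-dimensional orthogonal groups in characteristic 2 are reducible on their natural module, so there is nothing to prove for them.

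Call $H\le I$ *proper irreducible* if it is irreducible on $V$ and does not contain $\Omega$. When $I$ is symplectic and $p=2$, we also require that $H$ lie in no orthogonal subgroup.

Call a random element of $I$ *$\Omega$-uniform* if its distribution is invariant under multiplication by $\Omega$. A uniform element of a coset of $\Omega$ is $\Omega$-uniform, and so is a uniform element of any group $G$ with $\Omega\le G\le I$.

**Theorem 1.** *Let $V$ be a classical space of dimension $n\ge3$, and let $g\in I$ be $\Omega$-uniform. The probability that $g$ lies in a proper irreducible subgroup is $O(1/\log\log n)$, with an absolute implied constant.*

Taking $g$ uniform in $G$ gives the main theorem of Fulman and Guralnick [FG3, Theorem 1.2] for every $\Omega\le G\le I$, uniformly in the field.

**Previous work.** Łuczak and Pyber [LP] proved the analogous theorem for symmetric groups. Shalev [Sh] treated $GL(n,q)$ with $q$ fixed. The only proof of the general case that I know is spread over three papers.

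- [FG1] handles most Aschbacher classes, using bounds on class numbers and centralizer orders.
- [FG2] handles imprimitive subgroups, large fields, and the outer cosets of extension field subgroups (the last by Shintani descent).
- [FG3] finishes the extension field subgroups. For each type of group it bounds the probability of a given characteristic polynomial. It then counts the possible polynomials, using generating functions and results of Eberhard and Garzoni [EG].

**What is new.** The contribution is the proof, which uses none of these results. We show that the number of invariant subspaces of a certain kind has variance exactly equal to its mean, and that this mean is the same for every type of group (Lemma 3). Three applications of Chebyshev's inequality then give three properties of a typical element, and no element with these properties lies in a proper irreducible subgroup. In particular, the extension field subgroups are excluded by a single eigenvalue whose degree is a prime not dividing $n$.

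Like the earlier proof, ours uses Aschbacher's theorem and, for almost simple subgroups only, the classification of finite simple groups. The latter enters through one deterministic theorem of Guralnick and Saxl. We have not optimized the rate; for the extension field family alone, [FG3] obtains a power of $n$.

**Sources of ideas.** The plan follows [LP]: find a power of small support, and exclude invariant subobjects of a given size. The proof of Proposition 6(b) adapts Erdős's multiplication table argument, and Lemma 1 is a variant of the orbit-counting lemma. Powers of small support are studied in [NP] and, for permutations, in [GPU]. Testing such elements against Aschbacher's classes is familiar from recognition algorithms; see [GNP].

## 2. Quoted results

Besides Mertens' estimate for $\sum 1/d$ over primes and the divisor bound $\tau(N)=O(N^{1/4})$, we use the following.

**Standard geometry** [KL, Chapter 2 and §4.1]. Let $n\ge12$.

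**(G1)** (Witt's lemma.) Every isometry between subspaces of $V$ extends to an element of $I$. There are at most two isometry types of nondegenerate subspaces of each dimension.

**(G2)** Let $V=Y\oplus Y'$ with $Y\perp Y'$, and let $I(Y)$ act trivially on $Y'$. In the linear and unitary cases $\Omega$ is the kernel of the determinant, so $I=\Omega\, I(Y)$ if $Y\ne0$. In the other cases $|I:\Omega|\le4$, and $I=\Omega\, I(Y)$ if $\dim Y\ge3$.

For the zero form, all subspaces are totally singular and mutually orthogonal. Eigenvalues are taken in $\overline F$, and their degrees are over $F$.

**Structure theorem** (Aschbacher [A], see [KL, Chapter 4]; Guralnick–Saxl [GS, Theorem 7.1]). *Let $n\ge13$ and $\Omega\le G\le I$. Let $H$ be a maximal subgroup of $G$ that is proper irreducible, and let $\overline H$ be its image in $PGL(V)$. Then one of the following holds.*

- **(C2)** *$H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_k$, with $k\ge2$ and $\dim V_i=n/k$. Either the summands are pairwise orthogonal, or $k=2$ and both are totally singular.*
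- **(C3)** *$V$ is a vector space over an extension of $F$ of prime degree $b\mid n$, and $H$ acts semilinearly.*
- **(C4)** *$V=V_1\otimes V_2$ with $2\le\dim V_1\le\dim V_2$, and every element of $H$ has the form $y\otimes z$.*
- **(C5)** *In some basis, $H\le F^\times GL_n(F_0)$ for a proper subfield $F_0$.*
- **(C6)** *$n=r^t$ with $r$ prime, and $\overline H\le r^{2t}.Sp_{2t}(r)$.*
- **(C7)** *$n=m^t$ with $t\ge2$, and $\overline H\le PGL_m(F)\wr S_t$.*
- **(C8)** *$I=GL(V)$, and $H$ preserves a nondegenerate bilinear or Hermitian form up to scalars.*
- **(S1)** *$\overline H$ embeds in $S_{n+2}$.*
- **(S2)** *Every eigenspace of every nonscalar element of $H$ has codimension at least $\sqrt n/2$.*

Cases (C2)–(C8) are Aschbacher's geometric classes. The Guralnick–Saxl theorem says that the remaining, almost simple, subgroups satisfy (S1) or (S2); see also [BW, Theorem 2.5].

## 3. Counting invariant subspaces

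In this section $n\ge12$ and $g\in I$ is $\Omega$-uniform.

**Lemma 1.** *Let $I$ act on a nonempty finite set $E$, and let $\sigma:E\to E$ be any map. The expected number of $\iota\in E$ with $g\iota=\sigma(\iota)$ is at most the number of $\Omega$-orbits on $E$. It equals $1$ if $\Omega$ is transitive.*

*Proof.* Replace $g$ by $g\omega$, where $\omega\in\Omega$ is uniform and independent of $g$. Given $g$, the event $\omega\iota=g^{-1}\sigma(\iota)$ has probability $1/|\Omega\iota|$ if $g^{-1}\sigma(\iota)\in\Omega\iota$, and probability $0$ otherwise. Sum over $\iota$. ∎

**Lemma 2.** *Let $M$ be a totally singular or nondegenerate subspace of dimension $e$, and let $E$ be the set of isometric embeddings $M\to V$. If $e\notin\{n/2,n\}$, then $\Omega$ has at most $4$ orbits on $E$. If $e\le n/4$, then $\Omega$ is transitive on $E$.*

*Proof.* By (G1), $I$ is transitive on $E$. The subspace $M$ lies in an orthogonal direct summand $Y'$ of dimension $e$ or $2e$. Write $V=Y\oplus Y'$ with $Y\perp Y'$. Then $I(Y)$ fixes $M$ pointwise, so there are at most $|I:\Omega\,I(Y)|$ orbits. Apply (G2). ∎

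Put $\theta=\sqrt Q$ in the unitary case and $\theta=1$ otherwise. If $f$ is the minimal polynomial of $\lambda\ne0$, let $f^*$ be that of $\lambda^{-\theta}$. If two irreducible $g$-modules are nontrivially paired by the form, then the pairing is perfect, so their characteristic polynomials are $f$ and $f^*$ for some $f$.

Let $\mathcal P$ be a set of monic irreducible polynomials with degrees in $[2,n/8]$. If the form is nonzero, assume that $f^*\notin\mathcal P$ for all $f\in\mathcal P$. A *block* of $g$ is a totally singular $g$-invariant subspace on which the characteristic polynomial of $g$ belongs to $\mathcal P$. Let $X(g)$ be the number of blocks.

**Lemma 3.** *The mean and the variance of $X(g)$ are both equal to*
$$\Lambda=\sum_{f\in\mathcal P}\frac1{Q^{\deg f}-1}.$$

*Proof.* Give $M_f=F[t]/(f)$ the zero form, and let $A$ be multiplication by $t$. By Lemmas 1 and 2, the expected number of isometric embeddings $\iota:M_f\to V$ with $g\iota=\iota A$ is $1$. Each block with polynomial $f$ is the image of exactly $Q^{\deg f}-1$ such embeddings. Hence $\mathbb EX=\Lambda$.

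Two distinct blocks meet in $0$, since they are irreducible. They are orthogonal, by the assumption on $\mathcal P$. So their sum is direct and totally singular. Thus each ordered pair of distinct blocks with polynomials $(f_1,f_2)$, where possibly $f_1=f_2$, corresponds to exactly $(Q^{\deg f_1}-1)(Q^{\deg f_2}-1)$ isometric embeddings $\iota:M_{f_1}\oplus M_{f_2}\to V$ with $g\iota=\iota A$.

The expected number of these embeddings is again $1$. Hence $\mathbb E\,X(X-1)=\Lambda^2$, and the variance is $\Lambda$. ∎

**Lemma 4.** *If $e\nmid n$, the probability that $g$ has an eigenvalue of degree $e$ is at most $12/e$.*

*Proof.* Such an eigenvalue gives an irreducible $g$-submodule $W$ of dimension $e\ge2$. Since $W\cap W^\perp$ is a submodule, $W$ is nondegenerate or totally singular. (For a quadratic form with $p=2$ and $W\subseteq W^\perp$, the singular vectors of $W$ form a submodule of codimension at most $1$.) So $W$ has one of at most three isometry types.

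Fix a type $M$. Each such $W$ of this type gives $|I(M)|$ pairs $(\iota,A)$, where $\iota:M\to V$ is an isometric embedding, $A\in I(M)$ is irreducible, and $g\iota=\iota A$. By Lemmas 1 and 2, the expected number of these $W$ is at most $4$ times the proportion of irreducible elements in $I(M)$. It remains to check the well-known fact that this proportion is at most $1/e$.

Let $A\in I(M)$ be irreducible. Its commutant in $\mathrm{End}(M)$ is the field $F[A]$, of order $Q^e$. If $M$ has the zero form, the centralizer of $A$ has order $N=Q^e-1$, and the characteristic polynomial determines the conjugacy class.

Suppose instead that $M$ is nondegenerate. The adjoint map $\dagger$ sends $A$ to $A^{-1}\neq A$, so it induces the involution of $F[A]$. The centralizer of $A$ in $I(M)$ is therefore $\{a\in F[A]:a^\dagger a=1\}$, of order $N=Q^{e/2}+1$. If $h\in GL(M)$ and $hAh^{-1}\in I(M)$, then $h^\dagger h$ is a self-adjoint element of $F[A]$, and hence a norm $a^\dagger a$. Then $ha^{-1}$ is an isometry conjugating $A$ to $hAh^{-1}$. So again the characteristic polynomial determines the class.

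(When $p=2$, the maps in the last paragraph also preserve the quadratic form, if there is one. Indeed, two $A$-invariant quadratic forms with the same polar form differ by the square of an $A$-invariant linear form, which must be zero.)

In both cases, each class of irreducible elements has density $1/N$ and is determined by a Galois orbit consisting of $e$ of the $N$th roots of unity. There are at most $N/e$ such orbits. ∎

## 4. Three properties of a typical element

In Sections 4 and 5 we assume, as we may, that $n$ exceeds a large absolute constant. Put
$$L=(\log n)^2,\qquad K=(\log n)^{1/2}.$$
Call $\lambda\in\overline F^\times$ *generic* if its degree $d$ is at least $L$ and its multiplicative order exceeds $Q^{2d/3}$.

**Lemma 5.** *Let $\lambda$ be generic of degree $d$, and write $Q^d=p^h$. Let $\mu$ generate a subgroup of index at most $nQ$ in $\langle\lambda\rangle$. Then the $2h$ elements $\mu^{\pm p^i}$, $0\le i<h$, are distinct. In particular, $\mu$ has degree $d$.*

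*Proof.* Suppose two of them coincide. Applying a power of the Frobenius map gives $\mu^2=1$, or $\mu^{p^j}=\mu^{\pm1}$ with $0<j\le h/2$. So $\mu$ has order at most $Q^{d/2}+1$. But its order exceeds $Q^{2d/3}/(nQ)$, which is larger because $d\ge(\log n)^2$. ∎

In particular, the minimal polynomials of generic elements fall into pairs $\{f,f^*\}$ with $f\ne f^*$. Choose one polynomial from each pair. For a set $D$ of integers in $[L,n/8]$, we apply Lemma 3 to the chosen polynomials with degree in $D$, and write $X_D$ and $\Lambda_D$ for $X$ and $\Lambda$.

At most $\tau(Q^d-1)Q^{2d/3}=O(Q^{11d/12})$ elements of $\mathbb F_{Q^d}^\times$ have order at most $Q^{2d/3}$. All the others have degree $d$. So for $d\ge L$ at least half of the elements are generic of degree $d$, and
$$\sum_{d\in D}\frac1{4d}\le\Lambda_D\le\sum_{d\in D}\frac1{2d}.\tag{1}$$

A *splitting* is a pair $(W,W')$ with $V=W\oplus W'$, where either $W\perp W'$ or both subspaces are totally singular.

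**Proposition 6.** *With probability $1-O(1/\log\log n)$, an $\Omega$-uniform element $g$ has the following three properties.*

**(a)** *It has a generic eigenvalue $\alpha$ of degree at least $n/K$.*

**(b)** *It fixes no splitting $(W,W')$ with $\dim W=n/k$ for an integer $2\le k\le K$.*

**(c)** *It has a generic eigenvalue $\lambda$ of prime degree $d\le n^{1/3}$, with $d\nmid n$, such that the following holds. If $f$ is the minimal polynomial of $\lambda$, then the characteristic polynomial of $g$ is $ff_0$ (zero form) or $ff^*f_0$ (nonzero form), and no irreducible factor of $f_0$ has degree divisible by $d$.*

*Proof.* **(a)** Let $D$ be the set of integers in $[n/K,n/8]$. By (1), $\Lambda_D\gg\log\log n$. By Chebyshev's inequality, $\mathbb P(X_D=0)\le1/\Lambda_D$.

**(b)** We show that an element fixing a splitting tends to have twice the usual number of blocks. Let $D$ be the set of integers in $[L,n/(8K)]$, and write $X=X_D$ and $\Lambda=\Lambda_D$. Then $\Lambda\gg\log n$ and $\mathbb P(X\ge3\Lambda/2)\le4/\Lambda$.

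Condition on $g$ fixing a given splitting $(W,W')$ as in (b). Both $W$ and $W'$ are classical spaces of dimension at least $n/K$. The stabilizer of the splitting in $I$ maps onto $I(W)$, so its derived subgroup, which lies in $\Omega$, maps onto $\Omega(W)$. Therefore $g|_W$ is $\Omega(W)$-uniform, and likewise for $W'$.

By Lemma 3, each of $X(g|_W)$ and $X(g|_{W'})$ has conditional mean and variance $\Lambda$. So each is less than $3\Lambda/4$ with probability at most $16/\Lambda$. Since $X(g)\ge X(g|_W)+X(g|_{W'})$,
$$\mathbb P\big(X<3\Lambda/2\ \big|\ g\text{ fixes }(W,W')\big)\le32/\Lambda .$$

For each $k$, the splittings form at most three $I$-orbits, by (G1). Each of these is a union of at most four $\Omega$-orbits, because either $|I:\Omega|\le4$ or the stabilizer contains isometries of every possible determinant. By Lemma 1,
$$\sum\mathbb P\big(g\text{ fixes }(W,W')\big)\le12K,$$
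where the sum is over all splittings in (b). So (b) fails with probability at most
$$\frac4\Lambda+12K\cdot\frac{32}\Lambda=O\big((\log n)^{-1/2}\big).$$

**(c)** Let $D$ be the set of primes in $[L,n^{1/3}]$ that do not divide $n$. Since $n$ has at most $\log_2n$ prime factors, (1) and Mertens' estimate give $\Lambda_D\gg\log\log n$. So $g$ has a block with probability $1-O(1/\log\log n)$.

Call a block $U$ of dimension $d$ *bad* if $g$ has an eigenvalue on $U^\perp/U$ whose degree is divisible by $d$. A block that is not bad gives (c). Indeed, if its polynomial is $f$, then $V/U^\perp$ is zero for the zero form, and has characteristic polynomial $f^*$ otherwise.

Condition on a given subspace $U$ being a block, and write $U^\perp=U\oplus Y$. The condition depends only on $g|_U$, so it is preserved by right multiplication by $\Omega(Y)$, which fixes $U$ pointwise. Hence $g$ induces an $\Omega(Y)$-uniform element on $U^\perp/U\cong Y$.

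Now $\dim Y$ is $n-d$ or $n-2d$, so no multiple of $d$ divides it. By Lemma 4, $U$ is bad with conditional probability at most
$$\sum_{j\le n}\frac{12}{jd}\ll\frac{\log n}d.$$
The expected number of blocks of dimension $d$ is at most $1/(2d)$, by (1). So the expected number of bad blocks is
$$O\Big(\sum_{d\ge L}\frac{\log n}{d^2}\Big)=O(1/\log n).\qquad∎$$

## 5. Proof of Theorem 1

Suppose that $g$ satisfies (a), (b) and (c) and lies in a proper irreducible subgroup $H$. We derive a contradiction. Replace $H$ by a maximal subgroup of $H\Omega$ containing it. This subgroup is still proper irreducible, so the structure theorem applies.

With $\lambda$ and $d$ as in (c), put
$$R=p^n\cdot\operatorname{lcm}\{Q^j-1:\ 1\le j\le n,\ d\nmid j\},\qquad x=g^R,\qquad\mu=\lambda^R .$$
Then $x\in H$ is semisimple. By (c), its eigenvalues, listed with multiplicity, are:

- $\mu^{Q^i}$ for $0\le i<d$;
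- $\mu^{-\theta Q^i}$ for $0\le i<d$, if the form is nonzero;
- $1$ in all the remaining places, of which there are at least $n-2d$.

Since $d$ is prime, $\gcd(Q^j-1,Q^d-1)=Q-1$ whenever $d\nmid j$. Hence $\gcd(R,Q^d-1)=Q-1$. So Lemma 5 applies to $\mu^s$ for all $1\le s\le n$, and gives:
$$\mu^s\text{ has degree }d\text{ and is a simple eigenvalue of }x^s\qquad(1\le s\le n).\tag{2}$$

We now go through the cases of the structure theorem.

**(C2)** Each eigenvalue $\beta$ of $g$ occurs on the sum of the $V_i$ in some cycle of $g$. If this cycle has length $s$, then the actions of $g^s$ on its $s$ summands are similar. So $\beta^s$ is an eigenvalue of $g^s$ on each of them.

First take $\beta=\alpha$. By Lemma 5, $\alpha^s$ has degree at least $n/K$. Thus $n/k\ge n/K$, that is, $k\le K$.

Next take $\beta=\lambda$. Then $\mu^s$ is an eigenvalue of $x^s$ of multiplicity at least $s$, so $s=1$ by (2). Hence $g$ fixes some $V_i$ and the sum of the other summands. This contradicts (b).

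**(C3)** The map $x^b$ is linear over the extension field. Let $\psi\in F[t]$ be the minimal polynomial of $\mu^b$. Then $\ker\psi(x^b)$ is a vector space over the extension field, and by (2) it has dimension $d$ over $F$. So $b=d$. This is impossible, since $b\mid n$ and $d\nmid n$.

**(C4)** Write $x=y\otimes z$, where $y$ has eigenvalues $\beta_i$ and $z$ has eigenvalues $\gamma_j$. Since $x$ has a simple eigenvalue, the $\beta_i$ are not all equal. So for each $j$, some $\beta_i\gamma_j$ differs from $1$. Hence $2d\ge\dim V_2\ge\sqrt n$, contradicting $d\le n^{1/3}$.

**(C5), (C8)** In case (C5), put $u=|F_0|$. In case (C8), put $u=-1$ or $u=-\sqrt Q$, according as the form preserved by $H$ is bilinear or Hermitian. In both cases, raising the eigenvalues of $x$ to the power $u$ gives the same multiset as multiplying them by some scalar $c$. More than half of the eigenvalues equal $1$, so $c=1$.

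Thus $\mu^u$ is an eigenvalue of $x$. Lemma 5 shows that it is not in the list above. In case (C5) this is because $u$ is a power of $p$ with $1<u<Q$. In case (C8) it is because $u$ is negative and the second line of the list is absent.

**(C6), (C7), (S1)** In these cases every element of $\overline H$ has order at most $Q^{O(\sqrt n\log n)}$:

- In (C6), $|\overline H|\le n^{O(\log n)}$.
- In (C7), element orders are at most $t!\,Q^{mt}$, with $m\le\sqrt n$ and $t\le\log_2n$.
- In (S1), a permutation of degree $n+2$ has $O(\sqrt n)$ distinct cycle lengths.

But if $j\geq1$ and $g^j$ is scalar, then $\alpha^{j(Q-1)}=1$, so $j>Q^{2n/(3K)-1}$ by (a). This is a contradiction.

**(S2)** The element $x$ is nonscalar, and its fixed space has codimension at most $2n^{1/3}<\sqrt n/2$.

Every case is impossible, so Theorem 1 follows from Proposition 6. ∎

## 6. The characteristic polynomial bound

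The proof above needs no bound on the probability of a given characteristic polynomial. However, the same count of embeddings gives one. It improves [FG3, Theorem 1.1], where the numerator is $e^6[1+\log_q(n+1)]^6$.

**Theorem 2.** *For $n\ge1$, a uniform element of $GL(n,q)$ has any given characteristic polynomial with probability at most $5\lceil\log_q(n+1)\rceil/q^n$.*

*Proof.* For monic $\phi$ with $\phi(0)\ne0$, put $|\phi|=q^{\deg\phi}$. Let $P(\phi)$ be the probability that a uniform $g\in GL(\deg\phi,q)$ has characteristic polynomial $\phi$, with $P(1)=1$.

Vectors with annihilator $\psi$ correspond to module embeddings $\mathbb F_q[t]/(\psi)\to V$. For $\psi\mid\phi$, the expected number of these is $1$, as in Lemma 1. Given that a particular linear injection is a module embedding, $g$ induces a uniform invertible map on the quotient. Counting all vectors on the event that $g$ has characteristic polynomial $\phi$, we get
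$$|\phi|P(\phi)=\sum_{\psi\mid\phi}P(\phi/\psi).$$

This recursion determines $P$. It is satisfied by the multiplicative function whose values on powers of irreducibles $f$ are
$$P(f^j)=|f|^{-j}\prod_{i=1}^j(1-|f|^{-i})^{-1},$$
because $|f|^jP(f^j)-|f|^{j-1}P(f^{j-1})=P(f^j)$. This recovers Reiner's formula [R].

Let $\deg\phi=n$, and let $r_k$ be the number of distinct roots of $\phi$ in $\mathbb F_{q^k}^\times$. Extend each product to all $i\ge1$ and expand the logarithms. With $f$ running over the distinct irreducible factors of $\phi$, this gives
$$\log\big(q^nP(\phi)\big)\le\sum_{f\mid\phi}\sum_{j\ge1}\frac1{j(|f|^j-1)}=\sum_{k\ge1}\frac{r_k}{k(q^k-1)} .$$

Put $m=\lceil\log_q(n+1)\rceil$. Then $r_k\le\min(q^k-1,\,q^m-1)$. So the last sum is at most
$$\sum_{k\le m}\frac1k+\frac1{m+1}\sum_{j\ge1}2^{-j}\le\log m+\frac32<\log(5m).\qquad∎$$
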